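\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fk}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Adm}{\mathrm{Adm}(\mu)}
\newcommand{\ES}{\mathbf{ES}}
\newcommand{\Wfin}{W_{\mathrm{final}}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Fibers of the Siegel moduli space with Iwahori level]{On the fibers of the Siegel moduli space with Iwahori level structure in arbitrary dimension}
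\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be the projection from the Siegel moduli space with Iwahori level structure in characteristic $p$ to the moduli space of principally polarized abelian varieties of dimension $g$. For every $g$ we find the irreducible components of the fiber of $\pi$ over a superspecial point, and we decompose every fiber into explicit fibrations over Deligne-Lusztig varieties. This extends Hartwig's results for $g\leq 3$. We deduce a closed formula for the Ekedahl-Oort strata in the image of a Kottwitz-Rapoport stratum and answer a question of Hartwig.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be any prime, let $\fk$ be an algebraic closure of $\fk_p$ and let $g\geq1$. We write $\cA_g$ for the Siegel moduli space of genus $g$ over $\fk$, $\cA_I$ for its variant with Iwahori level structure at $p$ and $\pi:\cA_I\to\cA_g$ for the projection. The subject of this paper is the geometry of the fibers of $\pi$, with no restriction on $g$.

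The space $\cA_g$ is the union of the Ekedahl-Oort strata $EO_w$, indexed by the set $\Wfin$ of final elements of the Weyl group $W\subset S_{2g}$ of $\Sp_{2g}$. The space $\cA_I$ is the union of the Kottwitz-Rapoport strata $\cA_{I,x}$, indexed by the admissible set $\Adm\subset W\tau W$ (Section \ref{notation} explains the notation). Up to a universal homeomorphism, the fiber of $\pi$ over $A\in EO_w(\fk)$ is the variety $\cF_w$ of symplectic flags of submodules in the Dieudonn\'e module of $A[p]$. We write $\cL(x,w)\subset\cF_w$ for the part coming from $\cA_{I,x}$.

In \cite{Ha} Hartwig computes the varieties $\cF_w$ for $g\leq3$ by matrix calculations. His main theorem describes the superspecial fiber $\cF_\id$ for $g=3$ as a union of two threefolds and $p^3+1$ surfaces. For general $g$ he reduces the problem to the case of $p$-rank $0$, where the fibers are connected by a result of Yu \cite{Yu}. We know of no description of the components of $\cF_\id$ for any $g\geq4$.

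Our first result provides one for all $g$. Let $\cP_g$ be the set of subsets $S=\{m_1<\dots<m_d\}$ of $\{1,\dots,g\}$ with $m_k\geq2k$ for all $k$, and put $R(S)=\{k\mid m_k=2k\}$. Let $I(S)$ be the set of flags $(\zeta_r)_{r\in R(S)}$ of totally isotropic subspaces, $\dim\zeta_r=r$, in the standard hermitian space $(\fk_{p^2})^g$.

\begin{thm}[Section \ref{ssp}]\label{A}
The decomposition of $\cF_\id$ into irreducible components has the form
\[
\cF_\id=\bigcup_{S\in\cP_g}\ \bigcup_{\zeta\in I(S)}Z_{S,\zeta},
\qquad \dim Z_{S,\zeta}=\binom g2-\sum_{i\in S}(g-i).
\]
Each $Z_{S,\zeta}$ is the birational image of an iterated $\mathbb P^1$-bundle over a smooth projective variety, namely a connected component of the closure of a Deligne-Lusztig variety for the unitary group in $g$ variables.
\end{thm}

In particular $\dim\cF_\id=\binom g2$, and the dimensions of the components are all the integers from $\lfloor g^2/4\rfloor$ to $\binom g2$. We also describe the components by incidence conditions and decide which pairs of them meet.

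The other fibers are tied to the question which EO strata make up $\pi(\cA_{I,x})$, that is, to the sets
\[
\ES(x)=\{w\in\Wfin\mid\cL(x,w)\neq\emptyset\}.
\]
This question is due to Ekedahl and van der Geer \cite{EG}, see also \cite[Section 1]{GH}, and Hartwig answers it for $g=3$ and $p$-rank $0$ by a table. He and Rapoport \cite[Section 6]{HR} characterize $\ES(x)$ group theoretically, and it can then be computed by a recursion based on He's partial conjugation method \cite{He}. Images of the analogous flag strata are considered in \cite{KL}. We describe $\ES(x)$, and the varieties $\cL(x,w)$ themselves, without a recursion.

For $y\in W$ let $c_y\in\mathbb Q^{2g}$ be the unique solution of
\begin{equation}\label{system}
c(y(i))=\tfrac12\,c(g+i),\qquad c(y(g+i))=\tfrac12\,(1+c(i))\qquad(1\leq i\leq g).
\end{equation}
There is exactly one final element $[y]$ such that $c_{[y]}$ and $c_y$ agree up to the order of their entries (Lemma \ref{words}). Write $x\in\Adm$ as $x'\tau x''$ with $x'\in\Wfin$ and $x''\in W$. Let $(s_{i_1},\dots,s_{i_\ell})$ be a reduced word for $x''$ followed by a reduced word for $x'$. For $J\subset\{1,\dots,\ell\}$ put
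\begin{equation}\label{path}
y_{J,j}=\prod_{l\leq j,\ l\notin J}s_{i_l},\qquad y_J=y_{J,\ell},\qquad c_j=c_{y_J}\circ y_{J,j}\qquad(0\leq j\leq\ell),
\end{equation}
the factors being taken in their given order. We call $J$ \emph{distinguished} for $x$ if $c_j(i_j)>c_j(i_j+1)$ for all $j\in J$, and we put
\[
\alpha(J)=\#\{j\notin J\mid c_j(i_j)>c_j(i_j+1)\},\qquad
\gamma(J)=\#\{j\mid c_j(i_j)=c_j(i_j+1)\}.
\]

\begin{thm}[Section \ref{general}]\label{B}
For all $x\in\Adm$ and $w\in\Wfin$ the variety $\cL(x,w)$ is a disjoint union of nonempty smooth locally closed subvarieties $\cL_J$, indexed by the distinguished sets $J$ with $[y_J]=w$. Each $\cL_J$ maps onto a Deligne-Lusztig variety of dimension $\gamma(J)$, with all fibers isomorphic to $\mathbb A^{\alpha(J)}\times\mathbb G_m^{\#J}$. In particular
\[
\ES(x)=\{[y_J]\mid J\text{ is distinguished for }x\}.
\]
\end{thm}

This determines the dimension and the top-dimensional components of every fiber of $\pi$. Every smaller component is also the closure of a connected component of some $\cL_J$, but for general $w$ we do not decide which of these closures are maximal.

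For $x\in\Adm$ put $x^\dagger=t^{(1,\dots,1)}x^{-1}$. In \cite[Section 17.1]{Ha} Hartwig observes that $\ES(x^\dagger)=\ES(x)$ for all $x$ of $p$-rank $0$ if $g\leq3$, and leaves open whether this holds for every $g$. It does not.

\begin{thm}[Section \ref{symmetry}]\label{C}
We have $\ES(x^\dagger)=\{[w^{-1}]\mid w\in\ES(x)\}$ for every $x\in\Adm$. The equality $\ES(x^\dagger)=\ES(x)$ holds for all $x$ of $p$-rank $0$ if and only if $g\leq5$.
\end{thm}

The dimension of a fiber appears in Theorem \ref{B} as a maximum. Section \ref{dimension} adds a simple expression for it, with an error bounded in terms of the $a$-number alone.

The proof of Theorem \ref{A} cuts the fiber along the orbits of a parabolic subgroup, as De Concini, Lusztig and Procesi \cite{DLP} do for Springer fibers. Theorem \ref{B} adapts Deodhar's decomposition \cite{De}, which has been applied to affine and classical Deligne-Lusztig varieties in \cite{GHKR} and \cite{Du}. The nilpotent endomorphism in its proof is familiar from the theory of zip data \cite{PWZ}. The main new observation is that, by \eqref{system}, a subword alone determines both the EO stratum and the position of a whole gallery relative to the canonical filtration.

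\section{Notation}\label{notation}

\subsection{Moduli spaces}
Our conventions are those of \cite{Ha}, whose sections we quote from the arXiv version. Thus $\cA_g$ classifies principally polarized abelian varieties of dimension $g$ with a symplectic level structure prime to $p$. The space $\cA_I$ classifies chains $A_0\to\dots\to A_g$ of isogenies of degree $p$, with $(A_0,\lambda_0)\in\cA_g$ and with a principal polarization of $A_g$ which pulls back to $p\lambda_0$. The map $\pi$ sends a chain to $A_0$. We write $\sigma$ for the Frobenius of $\fk$. Subvarieties and fibers carry the reduced structure and are described by their $\fk$-points.

\subsection{Group theoretic notation}
Put $i^*=2g+1-i$. Then $W$ is the group of all $y\in S_{2g}$ with $y(i^*)=y(i)^*$. Its simple reflection $s_i$, $1\leq i\leq g$, exchanges $i$ and $i+1$. An element $w$ is final if $w(1)<\dots<w(g)$. In that case
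\begin{equation}\label{length}
\ell(w)=\sum_{i=1}^g\psi_w(i),\qquad\text{where }\psi_w(i)=i-\#\{k\leq g\mid w(k)\leq i\}.
\end{equation}
Let $w_\emptyset\in W$ exchange $i$ and $g+i$ for all $i\leq g$, and let $\tau=t^{(0^g,1^g)}w_\emptyset$ in the extended affine Weyl group of $\mathrm{GSp}_{2g}$. The set $W\tau W$ consists of the elements $x=t^\lambda\omega$ with $\omega\in W$, $\lambda\in\{0,1\}^{2g}$ and $\lambda(i)+\lambda(i^*)=1$.

We call the $g$ pairs $(l,\omega(l))$ with $\lambda(\omega(l))=0$ the \emph{arrows} of $x$. They determine $x$, and $x$ is admissible if and only if $l'\leq l$ for every arrow $(l,l')$. We can write $x=x'\tau x''$ in a unique way with $x'\in\Wfin$ and $x''\in W$. The arrows are then the pairs $(l,x'(x''(l)-g))$ with $x''(l)>g$.

\subsection{Flags}\label{flags}
Let $D$ be a symplectic space of dimension $2g$ over $\fk$. A basis $(e_i)$ is \emph{symplectic} if $\langle e_i,e_j\rangle=0$ for $j\neq i^*$. Let $\cB$ be the variety of complete flags $E$ in $D$ with $E_{2g-i}=E_i^\perp$. We write $\inv(E,E')=y$ if there is a symplectic basis with $E_i=\langle e_1,\dots,e_i\rangle$ and $E'_i=\langle e_{y(1)},\dots,e_{y(i)}\rangle$ for all $i$.

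For a Lagrangian subspace $H$ let $\cB_H=\{E\in\cB\mid E_g=H\}$, which is the flag variety of $H$. For $\cW\in\cB$ the spaces $\cW_i\cap H$ form a flag $E(\cW)\in\cB_H$. It is the only $E\in\cB_H$ such that $z=\inv(\cW,E)$ is final, and $\dim(\cW_i\cap H)=\#\{k\leq g\mid z(k)\leq i\}$. On each locus where $z$ is constant, $\cW\mapsto E(\cW)$ is a morphism.

\subsection{Deligne-Lusztig varieties}\label{DL}
\begin{lem}\label{transversal}
Let $f,f':Y\to Y'$ be morphisms of smooth varieties. If $f$ is smooth of relative dimension $d$ and $f'$ has zero differential, then the locus $f=f'$ is empty or smooth of pure dimension $d$.
\end{lem}
\begin{proof}
The map $(f,f')$ is transversal to the diagonal.
\end{proof}

Let $M$ be a connected reductive group with a Frobenius endomorphism $\varphi$ and with flag variety $\cB_M$. The \emph{Deligne-Lusztig variety} of a sequence $r_1,\dots,r_n$ of simple reflections of $M$ is
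\[
\{(\beta_0,\dots,\beta_n)\in\cB_M^{n+1}\mid\inv(\beta_{j-1},\beta_j)=r_j\text{ for all }j,\ \beta_0=\varphi(\beta_n)\}.
\]
It is nonempty by Lang's theorem, and smooth of pure dimension $n$ by Lemma \ref{transversal}. For a reduced word with product $v$ it is the variety $X(v)=\{\beta\mid\inv(\varphi(\beta),\beta)=v\}$, compare \cite{DL}. We need the irreducibility theorem of Lusztig, Digne-Michel and Bonnaf\'e-Rouquier \cite{BR}, which we state as applied to a Levi subgroup.

\begin{prop}\label{irreducible}
Let $W'$ be the smallest $\varphi$-stable standard parabolic subgroup of the Weyl group of $M$ containing $v$. Then $X(v)$ projects onto the finite set of $\varphi$-stable parabolic subgroups of type $W'$, and the fibers are irreducible.
\end{prop}

\section{Dieudonn\'e modules and the two stratifications}

\subsection{The EO stratification}\label{EO}
A $\sigma^{-1}$-linear or $\sigma$-linear endomorphism $V$ of $D$ will be called \emph{monomial of type $y\in W$} if there is a symplectic basis with
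\begin{equation}\label{monomial}
Ve_i=0,\qquad Ve_{g+i}\in\fk^\times e_{y(i)}\qquad(1\leq i\leq g).
\end{equation}
Then $K=\ker V$ and $H=\im V$ are Lagrangian.

Let $A\in EO_w(\fk)$. The contravariant Dieudonn\'e module of $A[p]$ is a symplectic space with a $\sigma$-linear map $F$ and a $\sigma^{-1}$-linear map $V$ satisfying $\langle F\xi,\eta\rangle=\langle\xi,V\eta\rangle^p$. By Oort \cite[Section 9]{Oo} it is isomorphic to a module $D_w$ which depends only on $w$ and on which $V$ is monomial of type $w$. The basis is that of \cite[Section 4.6]{Ha}, numbered along the final filtration, so that
\begin{equation}\label{final}
F\langle e_1,\dots,e_i\rangle=\langle e_1,\dots,e_{\psi_w(i)}\rangle.
\end{equation}
We have $\dim EO_w=\ell(w)$, and $EO_\id$ is the superspecial locus.

As $F$ and $V$ are adjoint, a flag in $\cB$ is stable under $F$ if and only if it is stable under $V$. Let $\cF_w$ be the variety of these flags in $D_w$. There is a universal homeomorphism $\pi^{-1}(A)\to\cF_w$, see \cite[Section 4]{GY} and \cite[Section 7]{Ha}.

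\subsection{The KR stratification}
Let $V$ be monomial. A flag $\cW\in\cB$ has \emph{type} $x\in W\tau W$ with respect to $V$ if for all $i,j$
\[
\dim(V\cW_i\cap\cW_j)=\#\{\text{arrows }(l,l')\text{ of }x\mid l\leq i,\ l'\leq j\}.
\]
These numbers determine $x$, and $\cW$ is $V$-stable exactly when $x$ is admissible. For $x\in\Adm$ let $\cL(x,w)$ be the set of flags of type $x$ in $D_w$. It is the image of $\pi^{-1}(A)\cap\cA_{I,x}$, and $\pi(\cA_{I,x})$ is the union of the $EO_w$ with $w\in\ES(x)$. See \cite[Section 3]{GY} and \cite[Sections 14 and 15]{Ha}.

For $E\in\cB_H$ define $\Phi(E)\in\cB_K$ by $\Phi(E)_{g+k}=V^{-1}(E_k)$ for $0\leq k\leq g$. This is the conjugate flag of \cite{EG}. If $V$ is $\sigma^{-1}$-linear, $\Phi$ is a morphism which factors through Frobenius, so its differential is zero.

\begin{lem}\label{type}
Let $\cW\in\cB$ and $E=E(\cW)$. Then $\cW$ has type $x'\tau x''$, where $x'=\inv(\cW,E)$ and $x''=\inv(\Phi(E),\cW)$.
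\end{lem}
\begin{proof}
We have $\cW_j\cap H=E_k$ with $k=\#\{n\leq g\mid x'(n)\leq j\}$. Hence
\begin{align*}
\dim(V\cW_i\cap\cW_j)&=\dim(\cW_i\cap\Phi(E)_{g+k})-\dim(\cW_i\cap\Phi(E)_g)\\
&=\#\{l\leq i\mid g<x''(l)\leq g+k\}.
\end{align*}
As $x'$ is final, the last condition says that $x''(l)>g$ and $x'(x''(l)-g)\leq j$.
\end{proof}

\subsection{Periodic words}\label{kraft}
A \emph{word} in this subsection is a periodic map $\kappa:\mathbb Z\to\{0,1\}$. Its \emph{shift} is $m\mapsto\kappa(m+1)$ and its \emph{complement} is $1-\kappa$. Put $\delta(i)=1$ for $i\leq g$ and $\delta(i)=0$ for $i>g$. For $y\in W$ let $\rho=yw_\emptyset$ and $\kappa_i(m)=\delta(\rho^m(i))$. The multiset $\cK(y)=\{\kappa_1,\dots,\kappa_{2g}\}$ is stable under shift and complement. Its shift orbits are the cyclic words of Kraft \cite{Kr} attached to \eqref{monomial}.

The system \eqref{system} reads $c(\rho(i))=\frac12(\delta(i)+c(i))$. Its unique solution is
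\[
c_y(i)=\sum_{m\geq1}2^{-m}\kappa_i(-m).
\]
A number has at most one purely periodic binary expansion, and $\frac12$ has none. So $c_y(i)$ and $\kappa_i$ determine each other, and $c_y(i)\neq\frac12$. In particular $c_y(i)$ determines $\delta(i)$. Moreover $c_y(i^*)=1-c_y(i)$, and $c_y(i)<\frac12$ if and only if $i\in y(\{1,\dots,g\})$.

The next lemma is a signed form of the bijection of Gessel and Reutenauer \cite{GR}.

\begin{lem}\label{words}
The map $w\mapsto\cK(w)$ is a bijection from $\Wfin$ to the set of multisets of $2g$ words which are stable under shift and complement. In particular, for each $y\in W$ there is a unique $[y]\in\Wfin$ with $\cK([y])=\cK(y)$.
\end{lem}
\begin{proof}
List such a multiset as $\kappa_1,\dots,\kappa_{2g}$, in weakly decreasing lexicographic order of $(\kappa(0),\kappa(1),\dots)$. Complementation reverses the order, so $\kappa_{i^*}=1-\kappa_i$ and $\kappa_i(0)=\delta(i)$. There is a unique final $w$ with $w(\{1,\dots,g\})=\{i\mid\kappa_i(-1)=0\}$. The shift preserves the order among words with the same letter at $0$, so it maps $\kappa_i$ to $\kappa_{ww_\emptyset(i)}$. Hence the multiset is $\cK(w)$.

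Conversely, if $w$ is final, then $ww_\emptyset$ is increasing on both fibers of $\delta$. So the words of $w$ are already listed in the above order, and the construction returns $w$.
\end{proof}

\section{The fiber over a superspecial point}\label{ssp}

Let $D=D_\id$ and $L=\ker V=\im V=\ker F$. The form $(\xi,\eta)=\langle\xi,V^{-1}\eta\rangle$ on $L$ is nondegenerate, linear in $\xi$ and $\sigma$-linear in $\eta$. By Lang's theorem we may identify $L$ with $\fk^g$ so that $(\xi,\eta)=\sum\xi_i\eta_i^p$. For $E\in\cB_L$ and $k\leq g$ we have
\[
\Phi(E)_k=(V^{-1}E_{g-k})^\perp=\{\xi\in L\mid(\xi,E_{g-k})=0\}.
\]
So $\Phi$ is the Frobenius of the unitary group of $(\fk_{p^2})^g$, acting on $\cB_L$.

For $S\subset\{1,\dots,g\}$ and $0\leq i\leq2g$ put
\[
\widetilde S=S\cup\{l^*\mid l\leq g,\ l\notin S\},\qquad n_S(i)=\#(\{1,\dots,i\}-\widetilde S),
\]
and let
\[
X_S=\{E\in\cB_L\mid\Phi(E)_{i-n_S(i)}\subset E_{n_S(i)}\text{ for }0\leq i\leq2g\}.
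\]
For $S\in\cP_g$ let $\widetilde R(S)=\{0,g\}\cup R(S)\cup\{g-r\mid r\in R(S)\}$. We extend each $\zeta\in I(S)$ by orthogonal complements and regard it as a flag $(\zeta_r)_{r\in\widetilde R(S)}$ in $L$. In this way $I(S)$ becomes the set of all Frobenius-fixed flags of this type. Let $X_{S,\zeta}$ be the set of $E\in X_S$ which refine $\zeta$, and put
\[
Z_{S,\zeta}=\{\cW\in\cB\mid\text{some }E\in X_{S,\zeta}\text{ has }E_{n_S(i)}\subset\cW_i\text{ for }0\leq i\leq2g\}.
\]

\begin{thm}\label{components}
Let $S,S'$ run through $\cP_g$, and let $\zeta\in I(S)$, $\zeta'\in I(S')$.
\begin{enumerate}
\item $X_S$ is smooth and is the closure of a Deligne-Lusztig variety. Its connected components are the $X_{S,\zeta}$.
\item $Z_{S,\zeta}$ is the birational image of an iterated $\mathbb P^1$-bundle over $X_{S,\zeta}$, and
\[
\dim Z_{S,\zeta}=\binom g2-\sum_{i\in S}(g-i)=\sum_{i=1}^{g-1}n_S(i).
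\]
\item The $Z_{S,\zeta}$ are pairwise distinct and are the irreducible components of $\cF_\id$.
\item $Z_{S,\zeta}$ meets $Z_{S',\zeta'}$ if and only if
\[
\dim(\zeta_r\cap\zeta'_{r'})\geq\min(n_S(i),r)+\min(n_{S'}(i),r')-i
\]
for all $r\in\widetilde R(S)$, $r'\in\widetilde R(S')$ and $1\leq i\leq g$.
\end{enumerate}
\end{thm}

If $R(S)=\{r_1<\dots<r_m\}$ and $r_0=0$, the number of components belonging to $S$ is the index of a parabolic subgroup in the finite unitary group:
\[
\#I(S)=\prod_{i=g-2r_m+1}^g(p^i-(-1)^i)\Big/\prod_{l=1}^m\ \prod_{i=1}^{r_l-r_{l-1}}(p^{2i}-1).
\]
The smallest dimension is $\lfloor g^2/4\rfloor$, attained for $S=\{2,4,\dots\}$. Raising the largest element of $S$ by one, or deleting it if it is $g$, raises the dimension by $1$ or $0$. So all values up to $\binom g2$ occur.

For $g\geq3$ there are exactly two components of dimension $\binom g2$. The one with $S=\emptyset$ is $\cB_L$. The one with $S=\{g\}$ consists of the flags for which $\cW_{g-1}$ is a hyperplane $\sum a_i\xi_i=0$ of $L$ with $\sum a_i^{p+1}=0$. For $g=3$ these are Hartwig's $Y$ and $Z$. The only other set is then $S=\{2\}$, for which $X_{S,\zeta}$ is a single flag $E$ and $Z_{S,\zeta}=\{\cW\mid\cW_1=E_1,\ E_2\subset\cW_3\}$. This is the blown-up plane $T_\zeta$ of \cite{Ha}. The first new case is $g=4$:
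\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$S$&$\dim Z_{S,\zeta}$&$\#I(S)$\\
\hline\hline
$\emptyset$&6&1\\ \hline
$\{4\}$&6&1\\ \hline
$\{3\}$&5&1\\ \hline
$\{3,4\}$&5&$(p+1)(p^3+1)$\\ \hline
$\{2\}$&4&$(p^2+1)(p^3+1)$\\ \hline
$\{2,4\}$&4&$(p+1)(p^2+1)(p^3+1)$\\ \hline
\end{tabular}
\end{center}

\begin{remark}
By \cite[Section 11]{Ha}, a fiber of positive $p$-rank is a disjoint union of copies of the fiber attached to the local-local part of $A[p]$. So Theorem \ref{components} lists the components whenever the $p$-rank and the $a$-number of $A$ add up to $g$.
\end{remark}

\section{Proof of the results of Section \ref{ssp}}

\subsection{The strata}
Let $S\subset\{1,\dots,g\}$ be any subset, and let $z_S$ be the final element which maps $\{1,\dots,g\}$ onto the complement of $\widetilde S$. By \eqref{length} we have $\ell(z_S)=\sum_{i\in S}(g+1-i)$. By Section \ref{flags}, $\cB$ is the disjoint union of the sets
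\[
O_S=\{\cW\mid\dim(\cW_i\cap L)=n_S(i)\text{ for all }i\},
\]
and $O_S$ is isomorphic to the variety of pairs $(\cW,E)\in\cB\times\cB_L$ with $\inv(\cW,E)=z_S$.

Let $\cW\in O_S$, $E=E(\cW)$ and $k=i-n_S(i)$. The space $\cW_i+L=(\cW_{2g-i}\cap L)^\perp$ is a member of $E$, namely $E_{g+k}$. By adjointness
\[
F\cW_i=F(E_{g-k}^\perp)=(V^{-1}E_{g-k})^\perp=\Phi(E)_k.
\]
This lies in $\cW_i$ if and only if it lies in $\cW_i\cap L=E_{n_S(i)}$. Hence $\cF_\id\cap O_S$ is the preimage of $X_S$ in $O_S$.

If $X_S$ is nonempty, the function $\eta(i)=2n_S(i)-i$ is nonnegative. It moves by steps $\pm1$, decreases exactly at the elements of $\widetilde S$, and satisfies $\eta(2g-i)=\eta(i)$. So $\eta\geq0$ is equivalent to $S\in\cP_g$. In that case the zeros of $\eta$ are the numbers $2r$ with $r\in\widetilde R(S)$.

\subsection{Proof of (1)}
Let $S\in\cP_g$. Write $\widetilde S=\{m_1<\dots<m_g\}$ and $h(k)=m_k-k=n_S(m_k)$. Then $h$ is weakly increasing, $k\leq h(k)\leq g$, and $h(k)=k$ if and only if $k\in\widetilde R(S)$. We have $E\in X_S$ if and only if $(\Phi(E),E)$ lies in
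\[
\Omega=\{(E',E)\in\cB_L\times\cB_L\mid E'_k\subset E_{h(k)}\text{ for }1\leq k\leq g\}.
\]
Choosing $E'_1,E'_2,\dots$ in turn shows that the second projection of $\Omega$ is a tower of projective bundles, of relative dimension
\[
\sum_{k=1}^g(h(k)-k)=\sum_{i\in\widetilde S}i-g(g+1)=\binom g2-\sum_{i\in S}(2g+1-2i).
\]
So $\Omega$ is smooth and irreducible. Being stable under $\GL(L)$, it is the closure of the set of pairs in some relative position $v\in S_g$, and $\ell(v)$ is the number just computed.

By Lemma \ref{transversal}, $X_S$ is smooth of pure dimension $\ell(v)$. It is the union of the $X(v')$ with $v'\leq v$, so $X(v)$ is dense in it. The reflection $s_k$ is missing from the reduced words of $v$ exactly when $E'_k=E_k$ on all of $\Omega$, that is, when $k\in\widetilde R(S)$. This set is stable under $k\mapsto g-k$, which is the action of Frobenius on the simple reflections. Every $E\in X_S$ satisfies $\Phi(E)_r=E_r$ for $r\in\widetilde R(S)$ and so refines a unique $\zeta\in I(S)$. Now (1) follows from Proposition \ref{irreducible}.

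\subsection{Proof of (2) and (3)}
The Bruhat order of $W$ is induced from $S_{2g}$. As $z_S$ is final, the tableau criterion shows that $z\leq z_S$ if and only if $z(k)\leq z_S(k)$ for all $k\leq g$. Thus $\inv(\cW,E)\leq z_S$ means that $E_k\subset\cW_{z_S(k)}$ for $k\leq g$, or equivalently that $E_{n_S(i)}\subset\cW_i$ for all $i$.

Fix a reduced word for $z_S^{-1}$. Consider the sequences of flags which start in $X_{S,\zeta}$ and in which consecutive flags are equal or in the position given by the corresponding letter. They form an iterated $\mathbb P^1$-bundle over $X_{S,\zeta}$, a family of Bott-Samelson varieties. By the preceding paragraph, taking the last flag maps it onto $Z_{S,\zeta}$. The dense open subset where consecutive flags are distinct is mapped isomorphically onto the preimage $Z^\circ_{S,\zeta}$ of $X_{S,\zeta}$ in $O_S$. Hence $Z_{S,\zeta}$ is the closure of $Z^\circ_{S,\zeta}$, and it is irreducible of dimension
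\[
\ell(v)+\ell(z_S)=\binom g2-\sum_{i\in S}(g-i)=\binom g2-\sum_{i=1}^{g-1}(i-n_S(i)).
\]
This proves (2).

We know that $\cF_\id$ is the disjoint union of the $Z^\circ_{S,\zeta}$. Suppose that $Z_{S',\zeta'}\subset Z_{S,\zeta}$. A point of $Z^\circ_{S',\zeta'}$ then shows that $n_{S'}(i)\geq n_S(i)$ for all $i$. By (2) we get $\dim Z_{S',\zeta'}\geq\dim Z_{S,\zeta}$, so the two varieties coincide. Their dense open subsets $Z^\circ_{S,\zeta}$ and $Z^\circ_{S',\zeta'}$ must meet, whence $(S,\zeta)=(S',\zeta')$. This proves (3).

\subsection{Proof of (4)}
If $\cW\in Z_{S,\zeta}$, then $\dim(\cW_i\cap\zeta_r)\geq\min(n_S(i),r)$. If also $\cW\in Z_{S',\zeta'}$, intersecting $\cW_i\cap\zeta_r$ and $\cW_i\cap\zeta'_{r'}$ inside $\cW_i$ gives the inequalities.

Conversely, assume the inequalities. The relative positions of complete flags $E,E'$ in $L$ refining $\zeta,\zeta'$ form a double coset in $S_g$. Let $v_0$ be its unique shortest element. The pairs in position $v_0$ form one orbit under the connected group $\mathrm{Stab}(\zeta)\cap\mathrm{Stab}(\zeta')\subset\GL(L)$. This orbit is $\Phi$-stable, since $\Phi$ preserves the length of a relative position. By Lang's theorem it contains a $\Phi$-fixed pair $(E,E')$. As $h(k)\geq k$, we have $E\in X_{S,\zeta}$, and likewise $E'\in X_{S',\zeta'}$.

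Put $m(k,k')=\dim(E_k\cap E'_{k'})$. Let $k$ run between two consecutive elements of $\widetilde R(S)$. By the minimality of $v_0$, the increments of $m(k,k')$ are first $1$ and then $0$. So for each $(k,k')$ we have $m(k,k')=m(r,k')+\max(k-r,0)$, where $r$ is one of these two elements. The same holds in the second variable. Hence there are $r\in\widetilde R(S)$ and $r'\in\widetilde R(S')$ with
\[
\dim(E_k+E'_{k'})=\min(k,r)+\min(k',r')-\dim(\zeta_r\cap\zeta'_{r'}).
\]
By assumption the increasing spaces $N_i=E_{n_S(i)}+E'_{n_{S'}(i)}$ therefore satisfy $\dim N_i\leq i$ for $i\leq g$. Starting from $\cW_g=L$, choose for $i=g-1,\dots,1$ a hyperplane $\cW_i$ of $\cW_{i+1}$ containing $N_i$. The resulting flag $\cW\in\cB_L$ lies in both components, the conditions for $i\geq g$ being automatic. \qed

\section{\texorpdfstring{KR strata and the fibers of $\pi$}{KR strata and the fibers of pi}}\label{general}

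In this section and the next, $V$ is $\sigma^{-1}$-linear and monomial of some type $y\in W$, and $w=[y]$. The case of interest is $D=D_w$, $y=w$.

\subsection{The grading}
With the basis \eqref{monomial} put $D_\theta=\langle e_i\mid c_y(i)=\theta\rangle$. We call $\theta$ the \emph{color} of the vectors in $D_\theta$. By Section \ref{kraft} the space $D_\theta$ is dual to $D_{1-\theta}$, we have $H=\bigoplus_{\theta<1/2}D_\theta$, and both $K$ and $K'=\langle e_{g+1},\dots,e_{2g}\rangle$ are sums of spaces $D_\theta$. The bijection $V:K'\to H$ halves colors.

Let $M\subset\Sp(D)$ be the stabilizer of the grading, so $M\simeq\prod_{\theta<1/2}\GL(D_\theta)$. Let $P=MU$ be the stabilizer of the filtration by the spaces $D_{\leq\theta}=\bigoplus_{\theta'\leq\theta}D_{\theta'}$, with unipotent radical $U$. This is the canonical filtration associated with $V$. For $\epsilon>0$ put
\[
U_\epsilon=\{u\in U\mid(u-1)D_{\leq\theta}\subset D_{\leq\theta-\epsilon}\text{ for all }\theta\}.
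\]
This is a normal subgroup of $P$. It equals $U$ for small $\epsilon$ and is trivial for $\epsilon>1$.

Every $q\in P$ stabilizes $H$. Let $\varphi(q)$ be the element of $\Sp(D)$ which stabilizes $K$ and $K'$ and acts on $K'$ as $V^{-1}qV$. It respects the filtration on $K'$, hence by duality on $K$. So $\varphi$ is an endomorphism of $P$, and the definitions give
\begin{equation}\label{phi}
\varphi(U_\epsilon)\subset U_{2\epsilon},\qquad\Phi(qE)=\varphi(q)\Phi(E)\quad(q\in P,\ E\in\cB_H).
\end{equation}
The map $\varphi$ preserves $M$. There it is the $p$-th power map on matrix entries followed by conjugation with a monomial matrix, so it is a Frobenius endomorphism of $M$.

A \emph{coloring} is a function $c_y\circ z$ with $z\in W$. Equivalently, it is a rearrangement $c$ of $c_y$ with $c(i)+c(i^*)=1$. A point $\beta\in\cB_M$ is a family of complete flags $\beta^\theta$ in the spaces $D_\theta$, with $\beta^{1-\theta}$ dual to $\beta^\theta$. Suppose that $i\leq g$ and $c(i)=c(i+1)=\theta$, and that $i$ is the $k$-th position of color $\theta$. We then write $r(c,i)$ for the simple reflection of $M$ which corresponds to changing the $k$-th member of $\beta^\theta$.

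\subsection{The decomposition}
Fix $x=x'\tau x''\in\Adm$ and a word $(s_{i_1},\dots,s_{i_\ell})$ as in the introduction. Let $J$ be distinguished with $[y_J]=w$. Then the functions $c_j$ of \eqref{path} are colorings. We call an index $j\geq1$ a \emph{tie} if $c_j(i_j)=c_j(i_j+1)$, and \emph{free} if $c_j(i_j)>c_j(i_j+1)$. Let $X_J$ be the Deligne-Lusztig variety of $(M,\varphi)$ for the sequence of the reflections $r(c_j,i_j)$, where $j$ runs through the ties. Put
\[
d(J)=\alpha(J)+\#J+\gamma(J),
\]
which is the number of indices that are free or ties.

\begin{thm}\label{pieces}
There is a decomposition $\cL(x,w)=\coprod_J\cL_J$ into locally closed subvarieties, where $J$ runs through the distinguished sets with $[y_J]=w$, such that
\begin{enumerate}
\item $\cL_J$ is smooth of pure dimension $d(J)$,
\item there is a flat surjective morphism $q_J:\cL_J\to X_J$ all of whose fibers are isomorphic to $\mathbb A^{\alpha(J)}\times\mathbb G_m^{\#J}$.
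\end{enumerate}
\end{thm}

\begin{cor}
Let $A\in EO_w(\fk)$. Then $\dim\pi^{-1}(A)$ is the maximum of $d(J)$ over all pairs $(x,J)$ with $x\in\Adm$, $J$ distinguished for $x$ and $[y_J]=w$. The top-dimensional irreducible components of $\pi^{-1}(A)$ correspond bijectively to the triples $(x,J,C)$ in which $(x,J)$ attains the maximum and $C$ is a connected component of $X_J$.
\end{cor}
\begin{proof}
The map $q_J$ is open with irreducible fibers, and $X_J$ is smooth. So the sets $q_J^{-1}(C)$ form a finite partition of $\cF_w$ into irreducible locally closed subsets.
\end{proof}

\subsection{An example}
Let $g=3$ and $x=s_3s_1s_0\tau=s_3\tau s_2s_3$, with the word $(s_2,s_3,s_3)$. The distinguished sets are $\emptyset$ and $\{2\}$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$J$&$y_J$&$c_0$&$[y_J]$&$\alpha(J)$&$\gamma(J)$\\
\hline\hline
$\emptyset$&$s_2$&$(1,1,1,2,2,2)/3$&$\id$&1&1\\ \hline
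$\{2\}$&$s_2s_3$&$(3,5,1,6,2,4)/7$&$s_2s_3$&0&0\\ \hline
\end{tabular}
\end{center}
Thus $\ES(x)=\{\id,s_2s_3\}$, the variety $\cL(x,\id)$ is fibered in affine lines over a curve, and $\cL(x,s_2s_3)\simeq\mathbb G_m$. This agrees with \cite[Section 15]{Ha}.

\section{Proof of the results of Section \ref{general}}

\subsection{\texorpdfstring{The orbits of $P$}{The orbits of P}}
For a coloring $c$ and $\beta\in\cB_M$ define $E(c,\beta)\in\cB$ by
\[
E(c,\beta)_i=\bigoplus_\theta\beta^\theta_{k(i,\theta)},\qquad k(i,\theta)=\#\{l\leq i\mid c(l)=\theta\}.
\]
These are all the symplectic flags of graded subspaces. By the Bruhat decomposition, the $P$-orbits on $\cB$ are the sets
\[
O(c)=\{uE(c,\beta)\mid u\in U,\ \beta\in\cB_M\},
\]
one for each coloring. Passing to the associated graded flag gives a morphism $O(c)\to\cB_M$, $uE(c,\beta)\mapsto\beta$.

A flag in $O(c)$ lies in $\cB_H$ if and only if $c(i)<\frac12$ for $i\leq g$. In that case define $\hat c$ by $\hat c(g+i)=2c(i)$ and $\hat c(i)=2c(g+i)-1$ for $i\leq g$. The flag $\Phi(E(c,\beta))$ is graded with coloring $\hat c$, because $V$ halves colors. By \eqref{phi} it is fixed by the image under $\varphi$ of the stabilizer of $\beta$ in $M$. Therefore
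\begin{equation}\label{conjugate}
\Phi(uE(c,\beta))=\varphi(u)E(\hat c,\varphi(\beta)).
\end{equation}

Choose a symplectic basis $f_l\in D_{c(l)}$ adapted to $E(c,\beta)$. If $i\leq g$ and $c(i)>c(i+1)$, let $\chi_{c,\beta,i}:\mathbb G_a\to\Sp(D)$ be the root subgroup with $\chi_{c,\beta,i}(t)f_i=f_i+tf_{i+1}$. It lies in $U_\epsilon$ for $\epsilon=c(i)-c(i+1)$.

\begin{lem}\label{step}
Let $E=uE(c,\beta)$ and $1\leq i\leq g$. The following list contains each flag $E'$ with $\inv(E,E')=s_i$ exactly once.
\begin{enumerate}
\item If $c(i)=c(i+1)$: the flags $uE(c,\beta')$ with $\inv(\beta,\beta')=r(c,i)$.
\item If $c(i)<c(i+1)$: the flags $u\chi_{cs_i,\beta,i}(t)E(cs_i,\beta)$ with $t\in\fk$.
\item If $c(i)>c(i+1)$: the flag $uE(cs_i,\beta)$, and the flags $u\chi_{c,\beta,i}(t)E(c,\beta)$ with $t\in\fk^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $u=1$. The flags $E'$ then correspond to the lines in $\langle f_i,f_{i+1}\rangle$ other than $\langle f_i\rangle$. In the first case all these lines are graded. In the second case we have listed them as $\langle f_{i+1}+tf_i\rangle$, up to a rescaling of $t$. In the third case we have listed them as $\langle f_{i+1}\rangle$ and $\langle f_i+tf_{i+1}\rangle$ with $t\neq0$.
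\end{proof}

\subsection{Galleries}\label{galleries}
A \emph{gallery} is a sequence $(E^0,\dots,E^\ell)$ in $\cB$ with $\inv(E^{j-1},E^j)=s_{i_j}$ for all $j$. We call it \emph{closed} if $E^\ell\in\cB_H$ and $E^0=\Phi(E^\ell)$. Two flags in a given relative position are joined by a unique sequence of flags along a given reduced word, and this sequence depends algebraically on them. So by Section \ref{flags} and Lemma \ref{type}, the map $(E^j)_j\mapsto E^{\ell(x'')}$ is an isomorphism from the variety of closed galleries to the variety of flags of type $x$.

Take a closed gallery and let $c_j$ be the coloring with $E^j\in O(c_j)$. Let $J$ be the set of $j$ with $c_j\neq c_{j-1}s_{i_j}$. By Lemma \ref{step} we have $c_j=c_{j-1}$ and $c_j(i_j)>c_j(i_j+1)$ for $j\in J$. Hence $c_j=c_0\circ y_{J,j}$ for all $j$. By \eqref{conjugate} we also have $c_0=\hat c_\ell$, and this says precisely that $c_0$ solves \eqref{system} for $y_J$. So the $c_j$ are the functions \eqref{path}, the set $J$ is distinguished, and $[y_J]=w$.

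For each distinguished $J$ with $[y_J]=w$ we now let $Y_J$ be the variety of all galleries with $E^j\in O(c_j)$ for the colorings \eqref{path}. Let $\cL_J\subset Y_J$ be the subvariety of closed galleries. We have shown that the $\cL_J$ form a partition of $\cL(x,w)$ into locally closed subsets.

\subsection{Smoothness}
Consider the map $Y_J\to O(c_0)$, $(E^j)_j\mapsto E^0$. By Lemma \ref{step}, the choice of $E^j$ given $E^{j-1}$ is a nonempty open subset of a $\mathbb P^1$-bundle if $j$ is free or a tie, and a section of this bundle otherwise. So the map is smooth of relative dimension $d(J)$.

We have $c_\ell(i)<\frac12$ for $i\leq g$ and $\hat c_\ell=c_0$. Therefore $(E^j)_j\mapsto\Phi(E^\ell)$ is a second morphism $Y_J\to O(c_0)$, and its differential is zero. By Lemma \ref{transversal}, $\cL_J$ is smooth of pure dimension $d(J)$ if it is nonempty.

\subsection{\texorpdfstring{The fibers of $q_J$}{The fibers of q\_J}}\label{fibers}
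A gallery in $\cL_J$ has an associated sequence $\beta=(\beta_0,\dots,\beta_\ell)$ in $\cB_M$. By Lemma \ref{step} we have $\inv(\beta_{j-1},\beta_j)=r(c_j,i_j)$ at the ties and $\beta_{j-1}=\beta_j$ elsewhere. By \eqref{conjugate} we have $\beta_0=\varphi(\beta_\ell)$. Such sequences are the points of $X_J$, and this defines $q_J$.

Fix $\beta\in X_J$. Put $G^j=E(c_j,\beta_j)$, and $\chi_j=\chi_{c_j,\beta_j,i_j}$ for free $j$. Let $T\simeq\mathbb A^{\alpha(J)}\times\mathbb G_m^{\#J}$ be the variety of tuples $t=(t_j)_{j\text{ free}}$ with $t_j\neq0$ for $j\in J$. For $u\in U$ and $t\in T$ put
\[
u_0=u,\qquad u_j=\begin{cases}u_{j-1}\chi_j(t_j)&\text{if $j$ is free,}\\u_{j-1}&\text{otherwise,}\end{cases}
\qquad\Gamma(u,t)=(u_jG^j)_{0\leq j\leq\ell}.
\]
By Lemma \ref{step}, $\Gamma(u,t)$ is a gallery in $Y_J$ over $\beta$. For fixed $u$, every gallery in $Y_J$ over $\beta$ which starts at $uG^0$ has this form for a unique $t$. By \eqref{conjugate}, $\Gamma(u,t)$ is closed if and only if $\varphi(u_\ell)G^0=uG^0$.

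Call $(u,t)$ \emph{normalized} if $\varphi(u_\ell)=u$. Write $u_\ell=u\,m(t)$. By \eqref{phi} we have $\varphi^N(U)=1$ for large $N$. So for every $t$ there is exactly one $u$ such that $(u,t)$ is normalized, namely
\[
u(t)=\varphi^N(m(t))\cdots\varphi^2(m(t))\,\varphi(m(t)).
\]
We obtain a morphism $T\to q_J^{-1}(\beta)$, $t\mapsto\Gamma(u(t),t)$. In particular $q_J$ is surjective and $\cL_J$ is nonempty.

To invert this morphism, take $\Gamma=(E^j)_j\in q_J^{-1}(\beta)$ and let $\Sigma=\{u\in U\mid uG^0=E^0\}$. Each $u\in\Sigma$ determines a tuple $t$ with $\Gamma=\Gamma(u,t)$, and hence elements $u_j$. As $\Gamma$ is closed, $\Theta(u)=\varphi(u_\ell)$ defines a map $\Theta:\Sigma\to\Sigma$. Its fixed points correspond to the normalized pairs which give $\Gamma$. We claim that for $u,u'\in\Sigma$
\begin{equation}\label{contraction}
u\equiv u'\bmod U_\epsilon\quad\Longrightarrow\quad u_j\equiv u'_j\bmod U_\epsilon\text{ for all }j.
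\end{equation}

We argue by induction on $j$ and may assume that $j$ is free. Put $i=i_j$. If $c_j(i)-c_j(i+1)\geq\epsilon$, then $\chi_j$ takes values in $U_\epsilon$ and there is nothing to prove. Assume that $c_j(i)-c_j(i+1)<\epsilon$. From $u_{j-1}\chi_j(t_j)G^j=u'_{j-1}\chi_j(t'_j)G^j$ and the normality of $U_\epsilon$ we get
\[
v\,\chi_j(t_j-t'_j)G^j=G^j\qquad\text{for some }v\in U_\epsilon.
\]
In terms of the basis defining $\chi_j$, the graded space $G^j_i$ therefore contains the vector $v(f_i+(t_j-t'_j)f_{i+1})$. Since $v-1$ lowers colors by at least $\epsilon$, the component of this vector of color $c_j(i+1)$ is $(t_j-t'_j)f_{i+1}$. As $f_{i+1}\notin G^j_i$, we get $t_j=t'_j$. This proves \eqref{contraction}.

By \eqref{contraction} and \eqref{phi}, $\Theta$ turns congruences modulo $U_\epsilon$ into congruences modulo $U_{2\epsilon}$. So $\Theta^N$ is constant for large $N$, independently of $\Gamma$, and its value is the unique fixed point of $\Theta$. Thus $T\to q_J^{-1}(\beta)$ is bijective.

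The inverse is a morphism. Indeed, $UG^0$ is a Schubert cell, so an element $u\in\Sigma$ can be chosen as a regular function of $\Gamma$. The tuple $t$ is a regular function of $(u,\Gamma)$, and the fixed point is reached after $N$ iterations. Hence $q_J^{-1}(\beta)\simeq T$.

Finally, $q_J$ is a morphism of smooth varieties all of whose fibers have dimension $\dim\cL_J-\dim X_J$, so it is flat. This completes the proof of Theorem \ref{pieces}, and with it that of Theorem \ref{B}. \qed

\begin{remark}\label{both}
Suppose instead that $V$ is $\sigma$-linear and monomial of type $y$. Then $\varphi$ is an endomorphism of the abstract group $P$ which still satisfies \eqref{phi}. On $M$ it is the inverse of a Frobenius endomorphism, so the sets $X_J$ are still nonempty by Lang's theorem. The partition in Section \ref{galleries} and the construction of $u(t)$ in Section \ref{fibers} use only $\fk$-points and remain valid. Hence in both cases a flag of type $x$ exists if and only if $[y]=[y_J]$ for some distinguished $J$, that is, if and only if $[y]\in\ES(x)$.
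\end{remark}

\section{\texorpdfstring{A symmetry of the sets $\ES(x)$}{A symmetry of the sets ES(x)}}\label{symmetry}

For $x=t^\lambda\omega$ we have $x^\dagger=t^{\lambda'}\omega^{-1}$ with $\lambda'(i)=1-\lambda(\omega(i))$. So the arrows of $x^\dagger$ are the pairs $((l')^*,l^*)$, where $(l,l')$ is an arrow of $x$. In particular $x\mapsto x^\dagger$ preserves $\Adm$. The $p$-rank on $\cA_{I,x}$ is half the number of fixed points of $\omega$, and an admissible element of $p$-rank $0$ is determined by $\omega$, see \cite[Section 14]{Ha}. On such elements $x\mapsto x^\dagger$ is therefore the involution considered by Hartwig.

\begin{proof}[Proof of Theorem \ref{C}]
By adjointness, the operator $F$ on $D_w$ satisfies $Fe_{w(i)}=0$ and $Fe_{w(g+i)}\in\fk^\times e_i$ for $i\leq g$. In the basis $(e_{w(i)})_i$ it is thus monomial of type $w^{-1}$.

Let $\cW$ have type $x$ with respect to $V$. The rank of $V:\cW_i\to D/\cW_j$ is the number of arrows $(l,l')$ of $x$ with $l\leq i$ and $l'>j$. The adjoint map $F:\cW_{2g-j}\to D/\cW_{2g-i}$ has the same rank. So $\cW$ has type $x^\dagger$ with respect to $F$, and conversely. By Remark \ref{both}, $w\in\ES(x)$ is equivalent to $[w^{-1}]\in\ES(x^\dagger)$.

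With $\rho=ww_\emptyset$ we have $w^{-1}w_\emptyset=w_\emptyset\rho^{-1}w_\emptyset$ and $\delta\circ w_\emptyset=1-\delta$. As $\cK(w)$ is stable under complement, $\cK(w^{-1})$ is obtained from $\cK(w)$ by reversing all words. So $w\mapsto[w^{-1}]$ is an involution, and the first assertion follows.

Let $g\leq5$. We show that every shift orbit $O$ in $\cK(w)$ is stable under reversal. A \emph{run} is a maximal block of equal letters. If $O$ differs from its complement, its period is at most $5$. Then the word is constant, or a period has two runs, or it has four runs of which at most one has length greater than $1$. Each such cyclic word is symmetric.

If $O$ equals its complement, then complementation is the shift by half the period. A half period has length at most $5$ and consists of an odd number of runs. Up to rotation their lengths are $(n)$, $(n,n,n')$ or $(1,1,1,1,1)$. These cyclic sequences are symmetric, and they determine $O$. So $[w^{-1}]=w$ for all $w$, and $\ES(x^\dagger)=\ES(x)$.

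Let $g\geq6$. By Lemma \ref{words} there is a final $w$ such that $\cK(w)$ consists of the $2g$ shifts of the word with period
\[
0\ 1^2\ 0^{g-3}\ 1\ 0^2\ 1^{g-3},
\]
where exponents denote repetition. The run lengths $1,2,g-3$ are distinct and reversal changes their cyclic order, so $[w^{-1}]\neq w$. No word is constant, so $ww_\emptyset$ has no fixed point and $x=w\tau$ has $p$-rank $0$. As $w$ is final, the image of $\cA_{I,w\tau}$ is a single EO stratum, see \cite{EG} and \cite[Section 9]{GY}. Taking $J=\emptyset$ shows that $\ES(x)=\{w\}$. Hence $\ES(x^\dagger)=\{[w^{-1}]\}\neq\ES(x)$.
\end{proof}

\section{\texorpdfstring{Dimension of the fibers of $\pi$}{Dimension of the fibers of pi}}\label{dimension}

G\"ortz and Yu \cite{GY} prove that the $p$-rank $0$ locus of $\cA_I$ has dimension $\lfloor g^2/2\rfloor$. This gives the upper bound in the following statement. The lower bound shows that its error is bounded for fixed $a$-number, however large $g$ is.

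\begin{prop}
Let $A\in EO_w(\fk)$ have $a$-number $a$. For $k\geq1$ put $\nu_k=\dim V^kD_w-\dim V^{k+1}D_w$, and let $Q=\sum_{k\geq1}\nu_k(\nu_k-\frac12)$. Then
\[
Q-\frac{a(3a-1)}2\leq\dim\pi^{-1}(A)\leq Q.
\]
\end{prop}
\begin{proof}
By \cite[Section 11]{Ha} all terms depend only on the local-local part of $A[p]$, and they vanish if it is trivial. So we may assume that $A$ has $p$-rank $0$. Then $a=\nu_1\geq\nu_2\geq\cdots$ and $\sum\nu_k=g$.

Put $b_k=\dim V^kD_w=\dim F^kD_w$. By \eqref{final} we have $\psi_w(b_k)=b_{k+1}$. The function $i-\psi_w(i)$ is weakly increasing, so it is at most $\nu_k$ for $b_{k+1}<i\leq b_k$. By \eqref{length} this gives $\frac12g(g+1)-\ell(w)\leq\sum\nu_k^2$. As $\pi^{-1}(EO_w)$ lies in the $p$-rank $0$ locus, we get $\dim\cF_w\leq\frac12g^2-\ell(w)\leq Q$.

For the lower bound we define an integer valued function $h$ on the basis \eqref{monomial}. Up to scalars, the basis splits into Jordan chains $e,Ve,\dots,V^ne$, and $\nu_k$ of them have $n\geq k$. On a chain with $n\geq1$ let $h$ take the successive values
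\[
g,\ m,\ m-1,\ \dots,\ 1,\ (0),\ -1,\ \dots,\ -m,\ -g,\qquad m=\lfloor(n-1)/2\rfloor,
\]
where $0$ is included if and only if $n$ is even. Each of $H$ and $K$ contains exactly one of $e_i,e_{i^*}$. So the involution $e_i\mapsto e_{i^*}$ exchanges the first vectors of these chains with the last ones, and it exchanges their inner vectors with the chains having $n=0$. Hence $h$ extends to the whole basis with $h(e_{i^*})=-h(e_i)$.

The increasing filtration defined by $h$ is self-dual, and $V$ lowers it strictly. So every symplectic flag refining it lies in $\cF_w$. The value $-g$ is taken $a$ times, and the value $-k$ is taken $2\nu_{2k+1}$ times for $0<k<g$. The function $f(\nu)=\nu(\nu-\frac12)$ is increasing on the nonnegative integers, and $\binom{2\nu}2=2f(\nu)$. Therefore
\[
\dim\cF_w\geq\binom a2+\sum_{k\geq1}2f(\nu_{2k+1})\geq\binom a2+\sum_{k\geq3}f(\nu_k)\geq\binom a2+Q-2f(a),
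\]
and the last expression equals $Q-\frac12a(3a-1)$.
\end{proof}

\end{document}
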